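# A direct proof of the complex S-inequality for complete Reinhardt sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nayar and Tkocz proved that, among complete Reinhardt sets in $\mathbb C^n$ of given Gaussian measure, cylinders grow most slowly under dilation. We prove this by one chain of two inequalities, using only Fubini's theorem and one-variable calculus. Independently, we show that the theorem follows in one line from the log-concavity of the exponential measure. The first argument also shows that cylinders have the least mass in every centred ball. The second applies to measures that are not products.

## 1. The theorem and its earlier proofs

Let $\nu_n$ be the measure on $\mathbb C^n$ with density $(2\pi)^{-n}e^{-|z|^2/2}$. A set $K\subset\mathbb C^n$ is *complete Reinhardt* if $z\in K$ and $|w_k|\le |z_k|$ for all $k$ imply $w\in K$. Unit balls of unconditional norms are examples. A *cylinder* is a set $C=\{z:|z_1|\le R\}$.

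**Theorem 1** (Nayar and Tkocz [NT1], for closed $K$). *Let $K\subset\mathbb C^n$ be a Borel complete Reinhardt set, and let $C$ be a cylinder with $\nu_n(K)=\nu_n(C)$. Then*
$$\nu_n(tK)\ge \nu_n(tC)\qquad\text{for all } t\ge1 .$$

This is a complex counterpart of the S-inequality of Latała and Oleszkiewicz [LO]. I know of three earlier routes to it.

1. **Entropy.** The original proof [NT1] reduces the theorem to a comparison of derivatives at $t=1$, following Kwapień and Sawa [KS], and rewrites that comparison as an entropy bound. It proves the bound in one dimension and then applies the subadditivity of entropy.

2. **$\Phi$-entropy.** The sequel [NT2] treats a larger family of product measures. It reduces to dimension two and differentiates at $t=1$. It then uses a convexity theorem for $\Phi$-entropies and approximation by step functions.

3. **Reliability theory.** After the substitution $x_k=|z_k|^2/2$, the theorem also follows from older work on distributions with increasing failure rate average, a connection not made in [NT1, NT2]. Block and Savits [BS1, BS2] study the inequality $\mathbb E h(X)\le(\mathbb E\, h(X/\alpha)^\alpha)^{1/\alpha}$, for nondecreasing $h\ge0$ and $0<\alpha\le1$. On this route one proves it in one dimension by step functions and Minkowski's inequality. One then extends it to independent coordinates and to Borel $h$, and takes $h$ to be an indicator. The discrete precursor is due to Birnbaum, Esary and Marshall [BEM].

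**What is new.** The main contribution is the proof in Section 2. Each route above passes through an auxiliary inequality for functions, and each calls on a convexity result: subadditivity of entropy, convexity of $\Phi$-entropy, or Minkowski's inequality. Our proof needs neither step. It works with the sets themselves at a fixed $t$, and it involves no approximation and no differentiation in $t$. Apart from the induction hypothesis, its only estimate is that a nondecreasing function on $[r,\infty)$ is at least its value at $r$.

The ingredients are classical. Induction by sections is used in [NT2]. The monotonicity estimate also occurs inside the proof of the entropy lemma of [NT1]. Combining it with the chain rule is the standard proof of the Hardy–Littlewood–Pólya inequality $\int v^s\,d(u^s)\le(\int v\,du)^s$ for nonincreasing $v\ge 0$ and $s\ge1$ [HLP]. The observation here is that these steps alone prove the whole theorem.

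Sections 3 and 4 are supplements, and Section 2 does not depend on them. They contain a second proof, with no sections or induction, and a strengthening of Theorem 1. To my knowledge, both are new.

## 2. Proof of Theorem 1

Call a Borel set $A\subset\mathbb C^n$ *increasing* if $z\in A$ and $|w_k|\ge|z_k|$ for all $k$ imply $w\in A$. The complement of $K$ is increasing. Also
$$1-\nu_n(tC)=e^{-t^2R^2/2}=(1-\nu_n(C))^{t^2}.$$
So, fixing $t>1$ and writing $s=t^2$, it suffices to show that
$$\nu_n(tA)\le\nu_n(A)^{s}\qquad\text{for every increasing }A\subset\mathbb C^n. \tag{1}$$

We use induction on $n$. The case $n=0$ is trivial, since $\mathbb C^0$ is a single point of mass one.

Let $n\ge1$. The sections $A_r=\{w\in\mathbb C^{n-1}:(w,r)\in A\}$, $r\ge0$, are increasing sets, and they grow with $r$. Put
$$f(r)=\nu_{n-1}(A_r)\,e^{-r^2/2},\qquad F(r)=\int_r^\infty f(\rho)\,\rho\,d\rho .$$
Polar coordinates in the last variable give $\nu_n(A)=F(0)$. Since the sections grow,
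$$F(r)\ge\nu_{n-1}(A_r)\int_r^\infty e^{-\rho^2/2}\rho\,d\rho=f(r). \tag{2}$$
The section of $tA$ at height $tr$ is $tA_r$. Hence, by the induction hypothesis and then by (2),
$$
\nu_n(tA)=s\int_0^\infty\nu_{n-1}(tA_r)\,e^{-sr^2/2}\,r\,dr
\;\le\; s\int_0^\infty f^{\,s}\,r\,dr
\;\le\; s\int_0^\infty F^{s-1}f\,r\,dr
=F(0)^s .
$$
The last equality holds because $F$ is Lipschitz, $F'(r)=-rf(r)$ almost everywhere, and $F(\infty)=0$. This proves (1). $\qquad\blacksquare$

## 3. A one-line proof from log-concavity

This section uses the following standard form of the Prékopa–Leindler inequality [P, Bo].

> Let $\mu$ be a measure on $\mathbb R^n$ with a log-concave density, and let $0<\lambda<1$. If $E,G,H$ are Borel sets with $\lambda E+(1-\lambda)G\subset H$, then $\mu(H)\ge\mu(E)^\lambda\mu(G)^{1-\lambda}$.

The sets need not be convex.

*Second proof of (1).* Write $\mathbb R_+=[0,\infty)$. The map $q(z)=(|z_1|^2/2,\dots,|z_n|^2/2)$ carries $\nu_n$ to the probability measure $\mu$ with the log-concave density $e^{-x_1-\dots-x_n}\mathbf 1_{\mathbb R_+^n}(x)$. For an increasing set $A$, let
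$$B=\{x\in\mathbb R_+^n:(\sqrt{2x_1},\dots,\sqrt{2x_n})\in A\}.$$
Then $A=q^{-1}(B)$, $tA=q^{-1}(sB)$ and $B+\mathbb R_+^n=B$. Therefore
$$\nu_n(A)=\mu(B)=\mu\Big(\tfrac1s\,(sB)+\big(1-\tfrac1s\big)\mathbb R_+^n\Big)\ge\mu(sB)^{1/s}\mu(\mathbb R^n_+)^{1-1/s}=\nu_n(tA)^{1/s}.\qquad\blacksquare$$

Applying Prékopa–Leindler after a coordinatewise change of variables is a familiar device for unconditional sets [BL, CFM]. The point here is to take the whole orthant as the second set. It has measure one, and adding it does not change $B$.

**Remark 1.** Independence of the coordinates was not used. The map $q$ carries Lebesgue measure to a constant multiple of Lebesgue measure on $\mathbb R_+^n$. So the same proof gives (1) for every probability measure on $\mathbb C^n$ with density $e^{-V(|z_1|^2,\dots,|z_n|^2)}$, where $V:\mathbb R_+^n\to(-\infty,\infty]$ is convex.

**Remark 2.** Inequality (1) also contains the theorem in the appendix of [NT1]. Let $\lambda_n$ be the measure on $\mathbb R^n$ with density $2^{-n}e^{-|x_1|-\dots-|x_n|}$, and let $L\subset\mathbb R^n$ be closed, convex and unconditional. Then $A=q^{-1}(\mathbb R_+^n\setminus L)$ is increasing, and (1) reads
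$$1-\lambda_n(sL)\le(1-\lambda_n(L))^s,\qquad s\ge1.$$
Strips $\{|x_1|\le p\}$ give equality.

## 4. A stronger theorem from the same estimate

The proof in Section 2 uses only the monotonicity of $u\mapsto u^{s-1}$ when it applies (2). Replacing this power by an arbitrary nondecreasing function gives more.

**Theorem 2.** *Let $K$ and $C$ be as in Theorem 1. Then every Euclidean ball $D$ centred at the origin satisfies*
$$\nu_n(K\cap D)\ge\nu_n(C\cap D).$$

Write $g_n(z)=e^{-|z|^2/2}$ for $z\in\mathbb C^n$. Theorem 2 implies Theorem 1, because $\nu_n(tK)=s^n\int_K g_n^{\,s-1}\,d\nu_n$ and, for $s>1$, the function $g_n^{\,s-1}$ is a mixture of indicators of centred balls.

*Proof.* We claim that for every increasing set $A$, with $a=\nu_n(A)$, and every nondecreasing $\varphi:[0,1]\to[0,1]$,
$$\int_A\varphi(g_n)\,d\nu_n\le a\int_{\mathbb C^n}\varphi(a\,g_n)\,d\nu_n. \tag{3}$$
For $n=0$ we have $a\in\{0,1\}$, and the two sides are equal.

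Let $n\ge1$, and define the nondecreasing function
$$\psi(u)=\int_{\mathbb C^{n-1}}\varphi(u\,g_{n-1})\,d\nu_{n-1},\qquad 0\le u\le1 .$$
Under $\nu_n$, the variable $e^{-|z_n|^2/2}$ is uniform on $[0,1]$ and independent of the other coordinates. So the right side of (3) equals $\int_0^a\psi(u)\,du$. For the same reason, the left side has this value when $A=\{|z_n|>R\}$.

For general $A$, take $A_r$, $f$ and $F$ as in Section 2. Apply the induction hypothesis to the set $A_r$ and the function $u\mapsto\varphi(e^{-r^2/2}u)$. Then use (2) and substitute $u=F(r)$:
$$\int_A\varphi(g_n)\,d\nu_n\le\int_0^\infty\psi(f)\,f\,r\,dr\le\int_0^\infty\psi(F)\,f\,r\,dr=\int_0^a\psi(u)\,du .$$
This proves (3). By symmetry in the coordinates, equality holds for $A=\mathbb C^n\setminus C$.

If $D$ has radius $\rho$, take $A=\mathbb C^n\setminus K$ and $\varphi=\mathbf 1_{[e^{-\rho^2/2},\,1]}$. We obtain $\nu_n(D\setminus K)\le\nu_n(D\setminus C)$, which is the assertion. $\qquad\blacksquare$
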